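\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ku}{\kappa_{\mathrm u}}
\newcommand{\tu}{\tau_{\mathrm u}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title[Linear groups are not uniformly Kazhdan]
{An Elementary Proof that Infinite Linear Groups Are Not Uniformly Kazhdan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubotzky and Yao proved that the Kazhdan constants of an infinite finitely
generated linear group, taken over all its finite generating sets, have
infimum zero. Their proof relies on strong approximation.

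We give a short proof, valid over every field, whose main tools are Sylow's
theorems and the Nullstellensatz. Like theirs, it needs only representations
with finite image.
\end{abstract}

\maketitle

\section{Introduction}

For a group $\Gamma$ with a finite generating set $S$, the Kazhdan constant is
\[
\kappa(\Gamma,S)=\inf_{\pi,\,\xi}\ \max_{s\in S}
\frac{\|\pi(s)\xi-\xi\|}{\|\xi\|},
\]
where $\pi$ runs over the unitary representations of $\Gamma$ without nonzero
invariant vectors, and $\xi$ over the nonzero vectors of $\pi$. Allowing only
those $\pi$ with finite image gives a constant
$\tau(\Gamma,S)\geq\kappa(\Gamma,S)$. The uniform constants are
\[
\ku(\Gamma)=\inf_S\kappa(\Gamma,S),
\qquad
\tu(\Gamma)=\inf_S\tau(\Gamma,S),
\]
with $S$ ranging over all finite generating sets.

The problem of deciding when $\ku(\Gamma)>0$ goes back to Lubotzky
\cite{Lubotzky}. Groups with Property~$(T)$ and $\ku=0$ were found by Gelander
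and \.{Z}uk \cite{GZ}, and infinite groups with $\ku>0$ by Osin and Sonkin
\cite{OS}. The case of $\SL_n(\mathbb Z)$, $n\geq3$, was decided only recently,
by the following theorem of Lubotzky and Yao \cite{LY}.

\begin{theorem}\label{thm:main}
If $\Gamma$ is an infinite finitely generated subgroup of $\GL_n(F)$, where
$F$ is any field, then
\[
\ku(\Gamma)=\tu(\Gamma)=0.
\]
\end{theorem}

For $\Gamma$ not virtually solvable, the proof in \cite{LY} specializes
$\Gamma$ to a global field and applies the Lubotzky alternative, a consequence
of strong approximation for Zariski-dense subgroups. This maps a finite-index
subgroup onto long products of finite simple groups. An analysis of subdirect
and fiber products then leads back to $\Gamma$. A second proof that
$\ku(\Gamma)=0$ is due to Gelander, Lubotzky and Yao \cite{GLY}, building on
\cite{Yao}. It uses the projective dynamics behind the topological Tits
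alternative, and it also bounds the size of the generating sets, which neither
\cite{LY} nor the present paper does.

Our purpose is to prove Theorem~\ref{thm:main} without any of this machinery.
The point is that product quotients are unnecessary. It is enough that every
finite-index normal subgroup $N$ have a \emph{proper supplement}, by which we
mean a finite-index subgroup $H\neq\Gamma$ with $\Gamma=HN$. Splitting each
generator into its two factors, and doing this $m$ times, produces a generating
set with Kazhdan constant at most $2/\sqrt m$. A Sylow normalizer provides the
supplement as soon as $N$ has non-nilpotent image in a single finite quotient
of $\Gamma$. If $\Gamma$ is linear and $N$ is not solvable, reduction modulo a
suitable maximal ideal gives such a quotient.

Several ingredients come from earlier work. The test vector attached to a
family of supplements, and the resulting bound $2/\sqrt m$, are taken from
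\cite[Lemma~2.2]{LY}; the Frattini argument also appears in
\cite[Corollary~2.3]{LY}. Our departure from \cite{LY} is to choose the
supplements one after another, which removes the need for any direct product
structure. This step is close to Lucchini's theorem that a finitely generated
profinite group has irredundant generating sets of unbounded size exactly when
its Frattini subgroup has infinite index \cite[Theorem~5]{Lucchini}. Reduction
to finite fields is Mal'cev's method \cite{Malcev}, and its use together with
the Frattini argument goes back to the work of Platonov \cite{Platonov} and
Wehrfritz \cite{Wehrfritz} on Frattini subgroups of linear groups. None of
these results is assumed below: apart from basic group theory, the proof quotes
only the Nullstellensatz.

Section~\ref{sec:estimates} contains the estimates for Kazhdan constants.
Section~\ref{sec:linear} is the only place where matrices are used.
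Section~\ref{sec:sylow} produces the supplements, and Section~\ref{sec:proof}
puts these steps together.

\section{Supplements and solvable groups}\label{sec:estimates}

For a finite transitive $\Gamma$-set $X$, let $\ell^2_0(X)$ be the space of
complex functions on $X$ with sum zero. The representation of $\Gamma$ on this
space has finite image and no nonzero invariant vector.

\begin{lemma}[Splitting generators]\label{lem:split}
Let $\Gamma$ be a finitely generated group in which every finite-index normal
subgroup has a proper supplement. Then $\tu(\Gamma)=0$.
\end{lemma}

\begin{proof}
By induction on $m\geq0$ we find proper finite-index subgroups
$H_1,\ldots,H_m$ and a finite generating set $S$ of $\Gamma$ such that
\begin{equation}\label{eq:one}
\text{for each $s\in S$ there is at most one $i$ with $s\notin H_i$.}
\end{equation}
For $m=0$, any finite generating set will do. Given $H_1,\ldots,H_m$ and $S$,
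take a finite-index normal subgroup $N$ of $\Gamma$ contained in all the $H_i$,
and let $H_{m+1}$ be a proper supplement of $N$. Write each $s\in S$ as
\[
s=h_su_s,\qquad h_s\in H_{m+1},\quad u_s\in N.
\]
The set $\{h_s,u_s:s\in S\}$ generates $\Gamma$. The element $u_s$ lies in
$H_1,\ldots,H_m$. The element $h_s=su_s^{-1}$ lies in $H_{m+1}$, and in every
$H_i$ with $i\leq m$ that contains $s$. So the new generating set satisfies
\eqref{eq:one} for $H_1,\ldots,H_{m+1}$, completing the induction.

Now fix $m\geq1$. On the disjoint union of the sets $\Gamma/H_i$,
$1\leq i\leq m$, let $f$ be the indicator function of the $m$ base points
$H_i$. Subtracting from $f$ its mean on each $\Gamma/H_i$ gives a vector
$\xi\in\bigoplus_i\ell^2_0(\Gamma/H_i)$ with
\[
\|\xi\|^2=\sum_{i=1}^m\Bigl(1-\frac1{[\Gamma:H_i]}\Bigr)\geq\frac m2.
\]
The function $f-\xi$ is $\Gamma$-invariant, and by \eqref{eq:one} each $s\in S$
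moves at most one base point. Hence
\[
\|s\xi-\xi\|^2=\|sf-f\|^2\leq2.
\]
Thus $\tau(\Gamma,S)\leq2/\sqrt m$, and $m$ is arbitrary.
\end{proof}

The next lemma is standard. Its version for $\kappa$ is just the failure of
Property~$(T)$ for an infinite amenable group. We include a direct argument
that covers $\tau$ as well.

\begin{lemma}[Virtually solvable groups]\label{lem:solvable}
If $\Gamma$ is infinite and virtually solvable, then $\tau(\Gamma,S)=0$ for
every finite generating set $S$.
\end{lemma}

\begin{proof}
In the derived series of a solvable finite-index subgroup, let $A$ be the last
term of finite index in $\Gamma$. Then $A/[A,A]$ is an infinite finitely
generated abelian group, so there is an epimorphism $\alpha:A\to\mathbb Z$.
Write $\Gamma=\bigsqcup_{t\in T}At$ with $T$ finite, and put $f(at)=\alpha(a)$
for $a\in A$, $t\in T$. Then $f(ax)=\alpha(a)+f(x)$ for all $a\in A$ and
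$x\in\Gamma$. Hence $f(xs)-f(x)$ depends only on $Ax$ and $s$, so there is a
constant $C$ with $|f(xs)-f(x)|\leq C$ for all $x\in\Gamma$, $s\in S$.

For an integer $q\geq2$ let $B=\alpha^{-1}(q\mathbb Z)$, and define
$\xi(Bx)=e^{2\pi i f(x)/q}$. This function takes each $q$th root of unity
exactly $|T|$ times, so $\xi\in\ell^2_0(B\backslash\Gamma)$. Since $|\xi|=1$
everywhere and $|\xi(Bxs)-\xi(Bx)|\leq2\pi C/q$ for $s\in S$, we get
$\tau(\Gamma,S)\leq2\pi C/q$. Now let $q\to\infty$.
\end{proof}

\section{The linear input}\label{sec:linear}

We write $G=G^{(0)}\geq G^{(1)}\geq\cdots$ for the derived series of $G$.
Zassenhaus \cite{Zassenhaus} bounded the derived length of a solvable linear
group in terms of its degree. Only the much easier nilpotent case is needed
here. The argument is familiar from the study of chains of centralizers;
compare \cite{Khukhro}.

\begin{lemma}\label{lem:nilpotent}
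If $k$ is a field and $G\leq\GL_n(k)$ is nilpotent, then $G^{(n^2)}=1$.
\end{lemma}

\begin{proof}
For $L\leq G$, let $d(L)\in\{1,\ldots,n^2\}$ be the dimension of the linear
span of $L$ in $M_n(k)$. Suppose that $L$ is nonabelian. The nontrivial
nilpotent group $L/Z(L)$ then has a nontrivial central element $zZ(L)$. The map
$x\mapsto[z,x]$ is a homomorphism from $L$ to the abelian group $Z(L)$, so it
is trivial on $[L,L]$. Thus $z$ commutes with the span of $[L,L]$, but not with
all of $L$. Therefore $d([L,L])<d(L)$.

If $G^{(n^2)}\neq1$, then $G^{(j)}$ is nonabelian for all $j<n^2$, and
\[
n^2\geq d(G^{(0)})>d(G^{(1)})>\cdots>d(G^{(n^2)})\geq1,
\]
which is impossible.
\end{proof}

We use the Nullstellensatz in the following form; see
\cite[Theorem~4.19]{Eisenbud}, applied over $\mathbb Z$. \emph{If $R$ is an
integral domain that is finitely generated as a ring, and $0\neq a\in R$, then
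$R$ has a maximal ideal $\mathfrak m$ such that $a\notin\mathfrak m$ and the
field $R/\mathfrak m$ is finite.}

\begin{proposition}\label{prop:reduction}
Let $\Gamma\leq\GL_n(F)$ be finitely generated. Every non-solvable subgroup
$N\leq\Gamma$ has non-nilpotent image in some finite quotient of $\Gamma$.
\end{proposition}

\begin{proof}
Since $\Gamma$ is finitely generated, it lies in $\GL_n(R)$ for a finitely
generated subring $R$ of $F$. Choose $1\neq g\in N^{(n^2)}$ and a nonzero entry
$a$ of the matrix $g-1$. Take $\mathfrak m$ as above, and let
$\varphi:\Gamma\to\GL_n(R/\mathfrak m)$ be the reduction map. Then
$\varphi(\Gamma)$ is finite and $1\neq\varphi(g)\in\varphi(N)^{(n^2)}$. By
Lemma~\ref{lem:nilpotent}, $\varphi(N)$ is not nilpotent.
\end{proof}

\section{Sylow normalizers}\label{sec:sylow}

It remains to turn a non-nilpotent finite image into a supplement.

\begin{lemma}[Frattini argument]\label{lem:frattini}
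Let $N\triangleleft\Gamma$, and let $\varphi:\Gamma\to G$ be an epimorphism
onto a finite group. If $\varphi(N)$ is not nilpotent, then $N$ has a proper
supplement in $\Gamma$.
\end{lemma}

\begin{proof}
A finite group whose Sylow subgroups are all normal is nilpotent, so
$\varphi(N)$ has a Sylow subgroup $P$ that is not normal. Let $H\leq\Gamma$ be
the preimage of the normalizer of $P$ in $G$. It is proper and has finite
index. For $\gamma\in\Gamma$, the group $\varphi(\gamma)P\varphi(\gamma)^{-1}$
is a Sylow subgroup of $\varphi(N)$ for the same prime. By Sylow's theorem it
equals $\varphi(u)P\varphi(u)^{-1}$ for some $u\in N$, and then
$u^{-1}\gamma\in H$. Hence $\Gamma=NH=HN$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0\leq\ku(\Gamma)\leq\tu(\Gamma)$, it suffices to show that
$\tu(\Gamma)=0$. If $\Gamma$ is virtually solvable, this follows from
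Lemma~\ref{lem:solvable}. Otherwise every finite-index normal subgroup of
$\Gamma$ is non-solvable, so it has a proper supplement by
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:frattini}.
Lemma~\ref{lem:split} now gives $\tu(\Gamma)=0$.
\end{proof}

Lemmas~\ref{lem:split} and~\ref{lem:frattini} do not involve linearity.
Together they show that \emph{any} finitely generated group $\Gamma$ with
$\tu(\Gamma)>0$, and in particular any with $\ku(\Gamma)>0$, has a finite-index
normal subgroup whose image in every finite quotient of $\Gamma$ is nilpotent.
In other words, its profinite completion is virtually pronilpotent.

\begin{thebibliography}{99}

\bibitem{Eisenbud}
D.~Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry},
Graduate Texts in Mathematics, vol.~150, Springer, New York, 1995.

\bibitem{GLY}
T.~Gelander, A.~Lubotzky, and J.~Yao,
\emph{Small Kazhdan constants for small generating sets of linear groups},
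preprint, 2026, arXiv:2609.36098.

\bibitem{GZ}
T.~Gelander and A.~\.{Z}uk,
\emph{Dependence of Kazhdan constants on generating subsets},
Israel J. Math. \textbf{129} (2002), 93--98.

\bibitem{Khukhro}
E.~I. Khukhro,
\emph{On solubility of groups with bounded centralizer chains},
Glasg. Math. J. \textbf{51} (2009), 49--54.

\bibitem{Lubotzky}
A.~Lubotzky,
\emph{Discrete Groups, Expanding Graphs and Invariant Measures},
Progress in Mathematics, vol.~125, Birkh\"auser, Basel, 1994.

\bibitem{LY}
A.~Lubotzky and J.~Yao,
\emph{Non uniform Kazhdan constant for linear groups},
preprint, 2026, arXiv:2608.03561.

\bibitem{Lucchini}
A.~Lucchini,
\emph{The largest size of a minimal generating set of a finite group},
Arch. Math. (Basel) \textbf{101} (2013), no.~1, 1--8.

\bibitem{Malcev}
A.~I. Mal'cev,
\emph{On isomorphic matrix representations of infinite groups},
Mat. Sbornik \textbf{8(50)} (1940), 405--422.

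\bibitem{OS}
D.~Osin and D.~Sonkin,
\emph{Uniform Kazhdan groups},
preprint, 2006, arXiv:math/0606012.

\bibitem{Platonov}
V.~P. Platonov,
\emph{Frattini subgroup of linear groups and finitary approximability},
Dokl. Akad. Nauk SSSR \textbf{171} (1966), no.~4, 798--801.

\bibitem{Wehrfritz}
B.~A.~F. Wehrfritz,
\emph{Frattini subgroups in finitely generated linear groups},
J. London Math. Soc. \textbf{43} (1968), 619--622.

\bibitem{Yao}
J.~Yao,
\emph{Kazhdan constants for two-element generating sets of
$\SL_n(\mathbb Z)$},
preprint, 2026, arXiv:2609.16631.

\bibitem{Zassenhaus}
H.~Zassenhaus,
\emph{Beweis eines Satzes \"uber diskrete Gruppen},
Abh. Math. Sem. Univ. Hamburg \textbf{12} (1938), 289--312.

\end{thebibliography}
\end{document}
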